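# A short proof of the lower bound for relaxed locally decodable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gur and Lachish proved that a relaxed locally decodable code with constant query complexity $q$ has length $n=\Omega(k^{1+\alpha})$ for some constant $\alpha>0$. We prove this in about half a page, with a better exponent than theirs. The combinatorial part of earlier proofs is replaced by one step: choose a set of coordinates that minimises an explicit potential. We also give a short, independent proof of the strongest known form of the theorem, $n=k^{1+\Omega(1/q)}$ for adaptive decoders with imperfect completeness. Its only tail bound is Markov's inequality.

## 1. Introduction

### Definitions

A *code* is an injective map $C:\{0,1\}^k\to\{0,1\}^n$. A *$q$-query decoder* assigns to each $i\in[k]$ a distribution $\mu_i$ on decision trees of depth at most $q$. A tree $T$ queries a word $w\in\{0,1\}^n$ and outputs $T(w)\in\{0,1,\bot\}$. We consider only trees of positive probability.

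Let $S(T,w)$ be the set of coordinates that $T$ queries on $w$, and let $V(T)$ be the set of all coordinates that appear in $T$. Let $m\ge1$ be an upper bound on $|V(T)|$. We can always take $m=2^q-1$, and for a non-adaptive decoder we can take $m=q$.

Let $\delta>0$ and $0\le s<c\le1$. The code $C$ is a *$(q,\delta,c,s)$-relaxed locally decodable code* (RLDC) if it has a $q$-query decoder such that, for all $x$ and $i$:

- **Completeness.** $\Pr_{T\sim\mu_i}[T(C(x))=x_i]\ge c$.
- **Soundness.** $\Pr_{T\sim\mu_i}[T(w)=1-x_i]\le s$ whenever $w$ differs from $C(x)$ in at most $\delta n$ coordinates.

The definition used by Gur and Lachish has $c=1$ and $s=1/3$. It includes a third condition, on the success rate, which we do not need.

### Previous results

Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan [BGHSV] introduced RLDCs. Their construction has length $k^{1+O(1/q)}$; see [G2]. The known lower bounds have the form $n=\Omega(k^{1+\alpha})$.

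| Source | Exponent $\alpha$ | Main tools |
|---|---|---|
| Gur and Lachish [GL] | $1/O(4^q\log^2q)$, and $1/\tilde O(q^2)$ if non-adaptive | three preprocessing steps, two daisy lemmas |
| Dall'Agnol, Gur and Lachish [DGL] | $1/O(q^2\log^2q)$, also for $c<1$ | amplification, daisy partitions, the Hajnal–Szemerédi theorem |
| Goldreich [G1], simplifying [GL] | $1/O(q^3)$, and $1/O(q^2)$ if non-adaptive | division into heavy, medium and light queries |
| Goldberg, Gur and Saraogi [GGS1] | $1/O(q)$ if non-adaptive and $c=1$ | spreadness extraction, Janson's inequality |
| Goldberg, Gur and Saraogi [GGS2] | $1/O(q)$, also for $c<1$ | spreadness extraction, an estimator defined by a linear program, concentration of self-bounding functions |

The strongest of these is the last, from November 2026. For $c=2/3$, $s=1/3$ and constant $\delta,\eta>0$, it states that

$$n=\Omega\Big(q^{-2}\,(k/\log k)^{1+\frac1{(2+\eta)q}}\Big).\tag{1}$$

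### What is new

The main contribution is a short proof of the theorem of Gur and Lachish, in the following explicit form.

**Theorem 1.** *Every $(q,\delta,1,\frac13)$-RLDC satisfies*
$$k\le 18\,n\,(\delta n)^{-\alpha},\qquad\text{where }\alpha=\frac{2}{3qm}.$$

Since $(1-\alpha)(1+\alpha)\le1$, this gives $n\ge(\delta^\alpha k/18)^{1+\alpha}$. The exponent $\alpha$ is $1/O(q2^q)$ for adaptive decoders and $2/(3q^2)$ for non-adaptive ones. Thus Theorem 1 contains the main theorem of [GL] and both of its quantitative forms.

Each earlier proof classifies coordinates by how often they are queried, examines a sequence of thresholds, and passes to structured subfamilies of the decoder's runs. The proof of Theorem 1 has none of these steps, and it does not preprocess the decoder. It minimises one potential and makes one probabilistic estimate. Its decoding rule is to take any message consistent with a random sample of the codeword.

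The second contribution is an elementary proof of the strongest known form of the theorem.

**Theorem 2.** *Let $C$ be a $(q,\delta,c,s)$-RLDC, and let $L\ge q$ be an integer such that*
$$\varepsilon:=\tfrac12\Big(c\big(1-\tfrac q{L+1}\big)-s\Big)>0 .$$
*Then $k=O\big(q^2\varepsilon^{-3}\,n\,(\delta n)^{-1/L}\log(2n)\big)$, with an absolute implied constant.*

For $c=2/3$ and $s=1/3$, the choice $L=\lceil(2+\eta)q\rceil$ recovers (1). The choice $L=2q$ has $\varepsilon=1/(12q+6)$, and for fixed $q$ and $\delta$ it gives the slightly stronger bound
$$n=\Omega\big((k/\log k)^{1+\frac1{2q-1}}\big).$$
In both deductions we may assume $n\le k^2$, so that $\log(2n)=O(\log k)$.

The new ingredient here is the estimator. We replace the linear program of [GGS2] by the weight that survives the worst deletion of a few coordinates. The concentration theorem and the analysis of the estimator's bias are then replaced by two applications of Markov's inequality.

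### What is borrowed

Decoding from a random sample goes back to Katz and Trevisan [KT]. The union bound over assignments to a small kernel is from [GL], following [FLV]. The use of a maximal disjoint family is classical [ER].

The proof of Theorem 2 shares its outline with [GGS2]: try every kernel, and use Horvitz–Thompson weights [HT]. Lemma 4 is a weighted form of the deletion argument of Rödl and Ruciński [RR]; see also [JR]. Lemma 6 is a version of the spreadness extraction lemma of [GGS1] and uses their idea of a good boundary. A ranked variant of that lemma, due to Carenini, is mentioned in [GGS2, §2.3].

All lemmas are proved below. Sections 2 and 3 form the complete proof of Theorem 1.

## 2. Decoding from a sample

Throughout, $Q\subseteq[n]$ contains each coordinate independently with probability $p$. The *sample* of a message $x$ is the pair $(Q,C(x)|_Q)$. The following fact is standard.

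**Lemma 3.** *Suppose that for each $i$ there is a function of the sample that, for every $x$, equals $x_i$ with probability at least $3/4$. Then $k\le6pn$.*

*Proof.* Let $x$ be uniform and independent of $Q$, and put $z=C(x)|_Q$. Then $H(z\mid Q)\le\mathbb E|Q|=pn$. Also, $H(x_i\mid Q,z)$ is at most the binary entropy of $1/4$, which is less than $5/6$. Hence
$$k=H(x\mid Q)\le H(z\mid Q)+\sum_iH(x_i\mid Q,z)\le pn+\tfrac56k.\qquad\blacksquare$$

## 3. Proof of Theorem 1

Put $B=(\delta n)^{2/(3m)}$ and $p=3B^{-1/q}$. We must show that $k\le6pn$. Since $k\le n$, we may assume $p<1$. Then $B>3$, and so $p^q(B-1)=3^q(1-1/B)\ge2q$. Fix $i$ and let $T\sim\mu_i$.

**Step 1: the kernel.** Choose $K\subseteq[n]$ to minimise
$$\Phi(K)=(|K|+1)\cdot B^{\frac32\,\mathbb E|V(T)\setminus K|}.$$
Then $|K|<\Phi(K)\le\Phi(\emptyset)\le\delta n$.

Suppose a set $J$ meets $V(T)\setminus K$ with probability at least $2/3$. Adding $J$ to $K$ lowers the exponent in $\Phi$ by at least $1$. By minimality, $|K|+|J|+1\ge B(|K|+1)$, that is,
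$$|J|\ge(B-1)(|K|+1).\tag{2}$$

**Step 2: the sample.** Fix $x$. A *hybrid* is one of the $2^{|K|}$ words that agree with $C(x)$ outside $K$. A *petal* of a hybrid $w$ is a set $S(T,w)\setminus K$, where $T$ is a tree with $T(w)\ne1-x_i$. We claim that, with probability at least $3/4$,
$$Q\text{ contains a petal of every hybrid.}\tag{3}$$

Fix a hybrid $w$. If it has an empty petal, then $Q$ contains that petal. Otherwise take a maximal family of pairwise disjoint petals of $w$. Its union $J$ meets every petal of $w$. By soundness, $T(w)\ne1-x_i$ with probability at least $2/3$, so (2) applies to $J$.

The family has at least $|J|/q$ members. They lie in $Q$ independently, each with probability at least $p^q$. So the probability that none lies in $Q$ is at most
$$e^{-p^q|J|/q}\le e^{-2(|K|+1)}.$$
Summing over hybrids, (3) fails with probability at most $2^{|K|}e^{-2(|K|+1)}<1/4$.

**Step 3: decoding.** Assume (3), and let $y$ be any message with $C(y)|_Q=C(x)|_Q$. Let $w$ be the hybrid that equals $C(y)$ on $K$. Then $w$ and $C(y)$ agree on $K\cup Q$. By (3), some tree $T$ has $T(w)\neq1-x_i$ and $S(T,w)\subseteq K\cup Q$. This tree runs identically on $w$ and on $C(y)$, so perfect completeness gives
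$$y_i=T(C(y))=T(w)\ne1-x_i.$$

Thus, with probability at least $3/4$, every message consistent with the sample has $i$-th bit $x_i$. Lemma 3 gives $k\le6pn$. $\blacksquare$

## 4. The exponent $\Omega(1/q)$ for general decoders

This section proves Theorem 2. It uses Lemma 3 and is independent of Section 3.

### 4.1 The trimmed weight

A *system* is a finite indexed family of sets $P_a\subseteq[n]$, each of size at most $q$, with masses $\mu_a\ge0$ whose total $M$ is at most $1$. Repeated sets and empty sets are allowed. Give each index $a$ the random *weight*
$$W_a=\mu_a\,p^{-|P_a|}\,\mathbf 1[P_a\subseteq Q],$$
so that $\mathbb EW_a=\mu_a$. For an integer $t\ge1$, define the *trimmed weight*
$$Z_t=\min_{J\subseteq[n],\ |J|<qt}\ \ \sum_{a:\,P_a\cap J=\emptyset}W_a.$$
Adding sets to a system cannot decrease $Z_t$.

The first lemma controls the upper tail of $Z_t$ for every system.

**Lemma 4.** $\mathbb E\big[(Z_t)^t\big]\le M^t$.

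*Proof.* Let $N$ be the sum of $W_{a_1}\cdots W_{a_t}$ over all tuples $(a_1,\dots,a_t)$ with $P_{a_u}\cap P_{a_v}=\emptyset$ for $u\ne v$. The sets of $a_1,\dots,a_{u-1}$ cover fewer than $qt$ coordinates, so the admissible choices of $a_u$ always have total weight at least $Z_t$. Hence $N\ge(Z_t)^t$.

The factors in each term of $N$ depend on disjoint sets of coordinates, so they are independent. Hence $\mathbb EN\le(\sum_a\mu_a)^t=M^t$. $\blacksquare$

The lower tail is controlled by the *overlap* of the system,
$$\Delta=\sum_{a,a'}\mu_a\mu_{a'}\,|P_a\cap P_{a'}|\,p^{-|P_a\cap P_{a'}|}.$$
The sum is over all ordered pairs, including those with $a=a'$.

**Lemma 5.** *For every $\varepsilon>0$, we have $\Pr[Z_t\le M-\varepsilon]\le2qt\Delta/\varepsilon^2$.*

*Proof.* Put
$$X=\sum_aW_a,\qquad X_j=\sum_{a:\,j\in P_a}W_a,\qquad Y=(M-X)^2+\sum_jX_j^2.$$
Since $\mathbb E[W_aW_{a'}]=\mu_a\mu_{a'}p^{-|P_a\cap P_{a'}|}$, we have $\operatorname{Var}X\le\Delta$ and $\sum_j\mathbb EX_j^2=\Delta$. So $\mathbb EY\le2\Delta$.

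Let $J$ attain the minimum in $Z_t$. By the Cauchy–Schwarz inequality, applied to at most $qt$ terms,
$$M-Z_t\le(M-X)+\sum_{j\in J}X_j\le\sqrt{qt\,Y}.$$
Now apply Markov's inequality to $Y$. $\blacksquare$

### 4.2 A kernel that makes the overlap small

**Lemma 6.** *Let $(S_a,\mu_a)$ be a system of mass $M$, let $L\ge q$ be an integer, and let $B\ge2/p$. There are a set $K$ with $|K|\le qB^L$ and a subfamily of mass at least $M(1-\frac q{L+1})$ whose sets $P_a=S_a\setminus K$ have overlap $\Delta$ satisfying*
$$(|K|+1)\,\Delta\le\frac{8q}{pB}.$$

*Proof.* Let $d(j)$ be the total mass of the sets $S_a$ that contain $j$. For each integer $h\ge0$, let $K_h=\{j:d(j)>B^{-h}\}$. These sets increase with $h$. Since $\sum_jd(j)\le q$, we have $|K_h|\le qB^h$.

Say that a set $S$ *blocks* $h$ if $|S\cap(K_{h+r}\setminus K_h)|\ge r$ for some integer $r\ge1$. Then $S$ blocks at most $|S|$ values. Indeed, take the least blocked $h$ and a corresponding $r$, and charge the values $h,\dots,h+r-1$ to $r$ distinct elements of $S\cap(K_{h+r}\setminus K_h)$. Repeat from the least blocked value that is at least $h+r$. Every blocked value gets charged, and no element is used twice.

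By averaging, there is an $h\in\{0,\dots,L\}$ such that the sets $S_a$ blocking $h$ have mass at most $Mq/(L+1)$. Discard these sets and put $K=K_h$.

Fix a remaining index $a$, and list $P_a$ as $j_1,j_2,\dots$ in non-increasing order of $d$. Then $d(j_r)\le B^{-h-r}$, since otherwise $j_1,\dots,j_r$ would all lie in $K_{h+r}\setminus K_h$.

Group the indices $a'$ with $P_a\cap P_{a'}\ne\emptyset$ by the largest $r$ such that $j_r\in P_{a'}$. Group $r$ has mass at most $d(j_r)$, and its members satisfy $|P_a\cap P_{a'}|\le r$. Summing over $a'$ and then over $a$, and using $pB\ge2$, we get
$$\Delta\le\sum_{r\ge1}B^{-h-r}\,r\,p^{-r}\le\frac{4B^{-h}}{pB}.$$
Finally, $|K|+1\le2qB^h$. $\blacksquare$

### 4.3 Proof of Theorem 2

Put
$$B=(\delta n/q)^{1/L},\qquad A=\Big\lceil\frac{\ln(16n)}\varepsilon\Big\rceil,\qquad p=\frac{128\,q^2A}{\varepsilon^2B}.$$
Since $q^{1/L}\le2$, it suffices to show that $k\le6pn$. We may assume $p<1$. Note that $pB\ge2$. Fix $i$.

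**The decoding rule.** A *patch* is a set $K$ with $|K|\le\delta n$, together with an assignment of bits to $K$. Let $w$ be $C(x)$ overwritten by the patch. For a bit $b$, consider the system indexed by the trees $T$ with $T(w)=b$, with sets $S(T,w)\setminus K$ and masses $\mu_i(T)$. Say that the patch *certifies* $b$ if this system has
$$Z_t>s+\varepsilon,\qquad\text{where }t=A(|K|+1).$$

The sample determines whether this holds. It reveals $w$ on $K\cup Q$, so we can run each tree until it halts or queries outside $K\cup Q$. A tree of the second kind contributes nothing to $Z_t$.

The rule outputs $b$ if $b$ is the only bit certified by some patch. If there is no such bit, it outputs $0$.

**The wrong bit is rarely certified.** Let $b=1-x_i$. By soundness, the system of every patch has mass at most $s$. By Lemma 4 and Markov's inequality, a given patch certifies $b$ with probability at most
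$$\Big(\frac s{s+\varepsilon}\Big)^t\le(1-\varepsilon)^t\le(16n)^{-(|K|+1)},$$
where we used $s+\varepsilon\le1$. There are at most $(2n)^u$ patches with $|K|=u$. So the probability that some patch certifies $b$ is at most
$$\sum_{u\ge0}(2n)^u(16n)^{-u-1}=\frac1{14n}<\frac18.$$

**The right bit is usually certified.** Apply Lemma 6 to the sets $S(T,C(x))$ of the trees with $T(C(x))=x_i$. These have mass at least $c$. We obtain a set $K$ with $|K|\le qB^L=\delta n$ and a subfamily of mass at least $s+2\varepsilon$.

Take the patch that assigns $C(x)|_K$ to $K$, so that $w=C(x)$. Its system for $b=x_i$ contains the subfamily, with $K$ removed from each set. By Lemma 5 applied to that subfamily, the patch fails to certify $x_i$ with probability at most
$$\frac{2qA(|K|+1)\Delta}{\varepsilon^2}\le\frac{16q^2A}{\varepsilon^2pB}=\frac18.$$

The rule therefore outputs $x_i$ with probability at least $3/4$, and Lemma 3 gives $k\le6pn$. $\blacksquare$
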